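\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{note}{Note}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\fk}{\mathbf k}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wH}{\widehat H}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\fr}{fr}

\begin{document}
\title{Spin refinements of quantum invariants as Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beliakova, Blanchet and Contreras showed that the quantum 3--manifold invariant of a spin modular category is a sum of invariants indexed by generalized spin structures. We give a short proof. The refined invariants are the Fourier coefficients of the ordinary invariant, viewed as a function of a link colored by invertible objects. Their topological invariance then follows from the linear independence of characters.
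\end{abstract}

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) construction \cite{Witten,RT,Tbook} assigns to a modular category $\C$ an invariant $\tau_\C(M,K)$ of a closed oriented 3--manifold $M$ containing a colored framed link $K$. For $\mathfrak{sl}_2$ at suitable roots of unity, Kirby and Melvin \cite{KM}, Turaev \cite{Tu} and Blanchet \cite{Bl92} found that $\tau_\C(M)=\tau_\C(M,\emptyset)$ splits into contributions of the spin structures on $M$. Sawin \cite{Sawin} and Blanchet \cite{Bl00,Bl05} extended this to other categories, the latter allowing spin structures modulo an even integer. Beliakova, Blanchet and Contreras \cite{BBC} then treated arbitrary, possibly non-cyclic, groups of invertible objects. The purpose of this note is to simplify the proof of their main theorem.

We first recall the setting. Let $\C$ be a modular category over a field $\fk$, and let $G$ be the finite abelian group of isomorphism classes of its invertible objects.

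\begin{dfn}
Let $H\subset G$ be a subgroup and $\wH=\Hom(H,\fk^*)$. The category $\C$ is \emph{$H$--refinable} if any two objects of $H$ have trivial double braiding. The twist coefficients then form a character $v\in\wH$ with $v^2=1$, the \emph{spin character}. If $v\neq1$, the category is \emph{$H$--spin}.
\end{dfn}

In \cite{BBC} the objects of $H$ are asked to have trivial degree, which implies the condition above.

Write $\Spin(M)$ for the set of $(\wH,v)$ generalized spin structures on $M$. An \emph{$H$--link} is a framed oriented link $K$ colored by elements of $H$. We denote by $\la K\ra$ the product of the quantum dimensions of its colors. A structure $\sigma\in\Spin(M)$ can be evaluated on $K$, giving a root of unity $\sigma(K)$; see \eqref{eval}.

\begin{theorem}\label{main}
Let $\C$ be an $H$--refinable modular category and $M$ a closed connected oriented 3--manifold. There is a unique family of scalars $\tau_\C(M,\sigma)$, $\sigma\in\Spin(M)$, such that
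\begin{equation}\label{fourier}
\tau_\C(M,K)=\la K\ra\sum_{\sigma\in\Spin(M)}\sigma(K)\,\tau_\C(M,\sigma)
\qquad\text{for every $H$--link $K\subset M$.}
\end{equation}
The scalar $\tau_\C(M,\sigma)$ is a topological invariant of the pair $(M,\sigma)$, it is computed by the surgery formula \eqref{refined}, and
$$\tau_\C(M)=\sum_{\sigma\in\Spin(M)}\tau_\C(M,\sigma).$$
\end{theorem}

Formula \eqref{refined} is the one used as a definition in \cite{BBC}, so for $v\neq 1$ the last sentence of the theorem is \cite[Theorem 1]{BBC}. For $v=1$ we have $\Spin(M)=H^1(M;\wH)$ and obtain the cohomological refinement. The complex spin refinement and the product formula of \cite{BBC} are separate results, which we do not discuss.

The proof in \cite{BBC}, like those in \cite{Bl00,Bl05}, checks invariance move by move. It needs a Kirby calculus for manifolds with generalized spin structure, a graded sliding identity, and a vanishing lemma for $\pm1$--framed unknots, which is carried over to arbitrary links by unknotting and Fenn--Rourke moves. A general $H$ is then reduced to its cyclic factors. We need none of these steps. The left side of \eqref{fourier} is already an invariant, hence so are its Fourier coefficients, and the required vanishing comes from the same uniqueness principle. The one substantial result we quote is the invariance of the unrefined $\tau_\C(M,K)$. Kirby's theorem enters only through that result.

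The ingredients have precedents. Evaluating spin structures on framed curves by lifting to the frame bundle goes back to Johnson \cite{Johnson} for surfaces and was used by Barrett \cite{Barrett} in 3--manifolds. Lemma \ref{unlink} is a relative of the symmetry principle of \cite{KM}. The closest work is that of Blanchet and Masbaum \cite{BM} and Blanchet \cite[Section 3]{Bl05}, where curves colored by an invertible object act on the TQFT space of a surface and the eigenspaces are indexed by spin structures. In physics, Bhardwaj, Gaiotto and Kapustin \cite[Section 2.1]{BGK} describe, for $H=\Z/2$, the spin partition function as a signed sum over insertions of fermion lines. This is the inverse transform of \eqref{fourier}. Our contribution is to observe that \eqref{fourier} can be proved directly, for every $H$, and that it replaces the refined Kirby calculus.

\medskip
\textbf{Organization of the paper.} Section \ref{spin} describes generalized spin structures through their values on framed knots. Section \ref{modular} recalls the WRT invariant and establishes two lemmas on $H$--links. Theorem \ref{main} is proved in Section \ref{proof}.

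\section{Generalized spin structures}\label{spin}

All 3--manifolds are smooth, compact, connected and oriented. Links are oriented and framed, and homology has integer coefficients. In this section $A$ is a multiplicative abelian group and $v\in A$ satisfies $v^2=1$. Later we take $A=\wH$.

\subsection{Framed knots}
For a 3--manifold $Y$, possibly with boundary, let $P_Y$ be the bundle of positive tangent frames. Its fiber has the homotopy type of $\SO(3)$. Let $z\in H_1(P_Y)$ be the class of the non-trivial loop in a fiber. Then $2z=0$ and $H_1(P_Y)/\la z\ra=H_1(Y)$.

\begin{dfn}[\cite{BBC}]
An \emph{$(A,v)$ generalized spin structure} on $Y$ is an element $\sigma$ of $H^1(P_Y;A)=\Hom(H_1(P_Y),A)$ with $\sigma(z)=v$. These structures form a set $\Spin(Y)$.
\end{dfn}

Along a knot $K\subset Y$, the tangent vector and the framing vector extend to a positive frame, which gives a loop in $P_Y$. We define $[K]\in H_1(P_Y)$ to be the class of this loop \emph{plus $z$}. For a knot in $S^3$, we write $\fr(K)$ for its self-linking number.

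\begin{lem}\label{knots}
\begin{enumerate}[(a)]
\item Every element of $H_1(P_Y)$ equals $[K]$ for some knot $K$.
\item If $K$ bounds a connected oriented surface in $Y$ which induces its framing, then $[K]=0$.
\item If $Y=S^3$, then $[K]=\fr(K)\,z$.
\end{enumerate}
\end{lem}

\begin{proof}
A full twist of the framing adds $z$ to $[K]$. Since knots represent all of $H_1(Y)$, this gives (a). For (b), trivialize the tangent bundle of the surface. Together with the normal vector, this is a section of $P_Y$ over the surface, and its boundary is null-homologous. Relative to this trivialization the tangent vector of $K$ makes $1-2g$ full turns, where $g$ is the genus. Thus $[K]=(1-2g)z+z=0$. For (c), apply (b) to a Seifert surface and then twist the framing.
\end{proof}

\subsection{Surgery description}
Let $M=S^3(L)$ be the result of surgery on $L=L_1\cup\dots\cup L_n$, with linking matrix $(L_{ij})$. Then $M$ is the union of the exterior $X$ of $L$ and $n$ solid tori. Let $\ell_i\subset\partial X$ be the parallel of $L_i$ given by the framing. It bounds a meridian disc of the $i$th solid torus, and we frame it by this disc. In $S^3$ we have $\fr(\ell_i)=L_{ii}$ and $\lk(\ell_i,L_j)=L_{ij}$.

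\begin{lem}\label{surgery}
\begin{enumerate}[(a)]
\item There is a bijection $A^n\to\Spin(X)$, $s\mapsto\sigma_s$, given by
$$\sigma_s[K]=v^{\fr(K)}\prod_{i=1}^n s_i^{\lk(K,L_i)}\qquad\text{for every knot }K\subset X.$$
\item Restriction to $X$ identifies $\Spin(M)$ with the set of those $\sigma_s$ for which $\sigma_s[\ell_i]=1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $S^3$ is parallelizable, the maps to $H_1(P_{S^3})=\Z/2$ and $H_1(X)=\Z^n$ identify $H_1(P_X)$ with $\Z/2\oplus\Z^n$. The class $z$ generates the first summand. By Lemma \ref{knots}(c), the coordinates of $[K]$ are $\fr(K)$ modulo $2$ and the numbers $\lk(K,L_i)$.

(b) Let $V$ be the $i$th solid torus. As $P_V$ is trivial, the map $H_1(P_V|_{\partial V})\to H_1(P_V)$ is onto, and its kernel projects isomorphically to the kernel of $H_1(\partial V)\to H_1(V)$. By Lemma \ref{knots}(b) it is therefore generated by $[\ell_i]$. The Mayer--Vietoris sequence gives $H_1(P_M)=H_1(P_X)/\la[\ell_1],\dots,[\ell_n]\ra$.
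\end{proof}

Written out, the condition in (b) is the usual characteristic equation $\prod_j s_j^{L_{ij}}=v^{L_{ii}}$.

\section{Modular categories and invertible objects}\label{modular}

\subsection{WRT invariants}
Let $\Gamma$ be a set of representatives of the simple objects of $\C$. We write $\la\lambda\ra$ for the quantum dimension and $\theta_\lambda$ for the twist coefficient of $\lambda\in\Gamma$. Let $F$ be the invariant of $\C$--colored links in $S^3$ given by the ribbon structure, extended multilinearly in the colors. The Kirby color is $\omega=\sum_{\lambda\in\Gamma}\la\lambda\ra\lambda$. Put
$$\Delta_L=F(U_{1}(\omega))^{b_+}\,F(U_{-1}(\omega))^{b_-},$$
where $U_{\pm1}$ is the unknot with framing $\pm1$, and $b_+$ and $b_-$ count the positive and negative eigenvalues of $(L_{ij})$.

\begin{thm}[{\cite{RT}, \cite[Chapter II, Section 2]{Tbook}}]
The scalar $\Delta_L$ is non-zero. For a $\C$--colored link $K$ in $M=S^3(L)$, isotoped into $X$, the scalar
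$$\tau_\C(M,K)=\Delta_L^{-1}\,F\bigl(L(\omega,\dots,\omega)\cup K\bigr)$$
depends only on the pair $(M,K)$ up to orientation preserving diffeomorphism.
\end{thm}

This is the normalization of \cite{Bl05,BBC}. The one in \cite{Tbook} differs by a factor depending only on the first Betti number of $M$.

\subsection{Invertible objects}
For $\lambda\in\Gamma$ and $h\in H$ the object $\lambda\otimes h$ is simple, so the double braiding acts on it by a scalar $\chi_\lambda(h)$. By the braiding axioms, $\chi_\lambda$ belongs to $\wH$. We split the Kirby color accordingly:
$$\omega=\sum_{u\in\wH}\omega_u,\qquad \omega_u=\sum_{\chi_\lambda=u}\la\lambda\ra\lambda .$$

From now on $\C$ is $H$--refinable, that is, $\chi_h=1$ for $h\in H$. The twist axiom shows that $v(h)=\theta_h$ is multiplicative on $H$, and $\theta_{h^*}=\theta_h$ gives $v^2=1$. Also $\la h\ra\neq0$, because $\la h\ra\la h^{-1}\ra=1$.

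\begin{note}
The $S$--matrix has entries $S_{\lambda h}=\chi_\lambda(h)\la\lambda\ra\la h\ra$ and is invertible, so the $\chi_\lambda$ separate the elements of $H$. Hence $\wH$ is the full character group, of order $|H|$, for any ground field $\fk$.
\end{note}

Let $K$ be an $H$--link in a 3--manifold $Y$, with components $K_j$ colored by $h_j$. For $\sigma\in\Spin(Y)$, each $\sigma[K_j]$ is a character of $H$, and we set
\begin{equation}\label{eval}
\la K\ra=\prod_j\la h_j\ra,\qquad \sigma(K)=\prod_j\bigl(\sigma[K_j]\bigr)(h_j).
\end{equation}
Both are non-zero, invariant under isotopy and multiplicative under disjoint union. Both equal $1$ for $K=\emptyset$.

\begin{lem}[Independence property]\label{indep}
The functions $K\mapsto\sigma(K)$, for $\sigma\in\Spin(Y)$, are linearly independent on the set of $H$--links in the interior of $Y$.
\end{lem}

\begin{proof}
By Lemma \ref{knots}(a) and general position, the map $K\mapsto\sum_j[K_j]\otimes h_j$ is onto the group $H_1(P_Y)\otimes H$. The function attached to $\sigma$ is the pull-back of the character $x\otimes h\mapsto\sigma(x)(h)$ of this group. Different $\sigma$ give different characters, and distinct homomorphisms from a group to $\fk^*$ are linearly independent \cite[Chapter VI, \S4]{Lang}.
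\end{proof}

For $s\in\wH^n$ we abbreviate $L(\omega_{s_1},\dots,\omega_{s_n})$ to $L(\omega_s)$.

\begin{lem}[Unlinking property]\label{unlink}
For every $H$--link $K\subset X$ and every $s\in\wH^n$,
$$F\bigl(L(\omega_s)\cup K\bigr)=\la K\ra\,\sigma_s(K)\,F\bigl(L(\omega_s)\bigr).$$
\end{lem}

\begin{proof}
We compare how the two sides respond to three moves, using the definition of $\chi_\lambda$ and $v$ on the left and Lemma \ref{surgery}(a) on the right.
\begin{itemize}
\item Changing a negative crossing of $K_j$ with $L_i$ into a positive one multiplies both sides by $s_i(h_j)$.
\item Changing a crossing between two strands of $K$ affects neither side. On the left, the double braiding is trivial. On the right, self-linking numbers change by even integers and $v^2=1$.
\item Adding a full twist to $K_j$ multiplies both sides by $v(h_j)$.
\end{itemize}
These moves and their inverses turn $K$ into a $0$--framed unlink split from $L$. For such a link both sides equal $\la K\ra F(L(\omega_s))$.
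\end{proof}

\section{Spin refinements}\label{proof}

We now prove Theorem \ref{main}.

\subsection{Existence}
Choose a presentation $M=S^3(L)$, and for $s\in\wH^n$ put $a_s=\Delta_L^{-1}F(L(\omega_s))$. Expanding each Kirby color and applying Lemma \ref{unlink}, we obtain
\begin{equation}\label{exterior}
\tau_\C(M,K)=\la K\ra\sum_{s\in\wH^n}a_s\,\sigma_s(K)\qquad\text{for every $H$--link }K\subset X .
\end{equation}

Fix an index $i$ and an element $h\in H$, and let $K$ lie in the interior of $X$. Add to $K$ the curve $\ell_i$ colored by $h$. In $M$ this curve bounds a disc which misses $K$ and induces its framing. It can thus be isotoped to a small $0$--framed unknot in $X$, so adding it multiplies $\tau_\C(M,K)$ by $\la h\ra$. Comparing \eqref{exterior} for $K\cup\ell_i$ and for $K$ gives
$$\sum_{s\in\wH^n}a_s\,\bigl(\sigma_s[\ell_i](h)-1\bigr)\,\sigma_s(K)=0 .$$
By Lemma \ref{indep} for $Y=X$, every coefficient in this sum is zero. As $i$ and $h$ were arbitrary, $a_s=0$ unless $\sigma_s[\ell_i]=1$ for all $i$.

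By Lemma \ref{surgery}(b), the sum in \eqref{exterior} therefore runs over $\Spin(M)$. Every link in $M$ can be isotoped into $X$, so \eqref{fourier} holds with
\begin{equation}\label{refined}
\tau_\C(M,\sigma)=\frac{F\bigl(L(\omega_{s_1},\dots,\omega_{s_n})\bigr)}{F(U_{1}(\omega))^{b_+}\,F(U_{-1}(\omega))^{b_-}},\qquad\text{where }\sigma|_X=\sigma_s .
\end{equation}

\subsection{Uniqueness and invariance}
By Lemma \ref{indep} for $Y=M$, at most one family of scalars satisfies \eqref{fourier}. Since \eqref{fourier} does not involve $L$, the value \eqref{refined} is independent of the surgery presentation.

Let $f\colon M\to M'$ be an orientation preserving diffeomorphism. Then $\tau_\C(M',f(K))=\tau_\C(M,K)$ and $(f_*\sigma)(f(K))=\sigma(K)$. Hence the scalars $\tau_\C(M',f_*\sigma)$ also satisfy \eqref{fourier} for $M$, and uniqueness gives $\tau_\C(M',f_*\sigma)=\tau_\C(M,\sigma)$.

Finally, \eqref{fourier} for $K=\emptyset$ reads $\tau_\C(M)=\sum_\sigma\tau_\C(M,\sigma)$. \qed

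\end{document}
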